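# The integrated copula spectrum under polynomial mixing: a weighted functional limit theorem with optimal exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto, Kley, Van Hecke, Volgushev, Dette and Hallin proved a functional central limit theorem for the rank-based estimator of the integrated copula spectrum. They require exponentially decaying dependence and quantile levels bounded away from 0 and 1. We prove the theorem under strong mixing at rate $O(r^{-a})$ for any $a>1$. Under a smoothness condition at the boundary, we obtain convergence over all quantile levels in weighted supremum norms, for every weight exponent below $(a-1)/(2a)$. Both thresholds are optimal: convergence can fail at $a=1$, and weighted convergence can fail at the exponent $(a-1)/(2a)$.

## 1. Setting and earlier results

Let $(X_t)_{t\in\mathbb Z}$ be strictly stationary with continuous marginal distribution function $F$. Put $U_t=F(X_t)$, let $C_k$ be the distribution function of $(U_k,U_0)$, and set
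$$\xi_t(u)=1\{U_t\le u\}-u,\qquad \gamma_k(u,v)=E\,\xi_k(u)\xi_0(v)=C_k(u,v)-uv .$$
With $w_k(\lambda)=\frac1{2\pi}\int_0^\lambda e^{-ik\omega}d\omega$, the integrated copula spectrum and its part without lag zero are
$$\mathfrak F(\lambda,u,v)=\sum_{k\in\mathbb Z}w_k(\lambda)\gamma_k(u,v),\qquad \mathfrak G(\lambda,u,v)=\sum_{k\ne0}w_k(\lambda)\gamma_k(u,v).$$
Let $R_t$ be the rank of $X_t$ among $X_1,\dots,X_n$, and let $d_n^u(\omega)=\sum_{t=1}^n1\{R_t\le nu\}e^{-i\omega t}$. The estimator of [1] and its error process are
$$\hat{\mathfrak F}_n(\lambda,u,v)=\frac1{n^2}\sum_{1\le j\le n\lambda/2\pi}d_n^u(2\pi j/n)\,\overline{d_n^v(2\pi j/n)},\qquad \mathbb G_n=\sqrt n(\hat{\mathfrak F}_n-\mathfrak F).$$
Write $\Theta_\eta=[0,\pi]\times[\eta,1-\eta]^2$ and $\Theta=\Theta_0$. The assumptions of [1] are the following; we allow the constants to depend on $p$.

**(C)** For each $p\ge2$ there are $K_p<\infty$ and $\rho_p<1$ such that, for all intervals $A_i$ and times $t_i$,
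$$|\operatorname{cum}(1\{X_{t_1}\in A_1\},\dots,1\{X_{t_p}\in A_p\})|\le K_p\rho_p^{\max|t_i-t_j|}.$$

**(D)** The derivatives $D_1=\partial_u\mathfrak G$ and $D_2=\partial_v\mathfrak G$ exist and are continuous on $[0,\pi]\times(0,1)^2$.

Theorem 3.1 of [1] states that, under (C) and (D), $\mathbb G_n$ converges weakly to a centred Gaussian process in $\ell^\infty(\Theta_\eta)$ for each $\eta\in(0,1/2)$. The integrated copula spectrum appears in later work on testing [2, 3], but I know of no strengthening of that theorem.

More is known for processes involving only finitely many lags.

- Rio [4] proved the unweighted empirical central limit theorem in fixed dimension under strong mixing at rate $r^{-a}$, $a>1$. Dedecker [5] obtained the univariate case at this rate under a dependence condition involving only indicators of half-lines.
- Shao and Yu [6] treated the weighted univariate empirical process, with exponents below $(a-1)/(2a)$, when $a>1+\sqrt2$.
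- Berghaus, Bücher and Volgushev [7] treated the weighted empirical copula process, with exponents below $1/2$, under exponential mixing and second-order smoothness.

These results cannot simply be summed over the lags, because $w_k$ is only of order $1/|k|$.

## 2. Results

Let $\mathcal F_t=\sigma(X_s:s\le t)$ and $E_t=E(\cdot\mid\mathcal F_t)$. Let $\alpha(r)$ be the strong mixing coefficient. We also use the two-point coefficient of Dedecker and Prieur [8], in the form
$$b(r)=\sup_{t\ge s\ge r}E\sup_{u,v}\big|P(U_s\le u,U_t\le v\mid\mathcal F_0)-P(U_s\le u,U_t\le v)\big| .$$
For $a>1$, consider two alternatives to (C).

**(A$_a$)** $\alpha(r)=O(r^{-a})$.

**(B$_a$)** The process is ergodic and $b(r)=O(r^{-a})$.

Set $\kappa^*=(a-1)/(2a)$ under (A$_a$) or (B$_a$), and $\kappa^*=1/2$ under (C). Define
$$\bar u=\min(u,1-u),\qquad g(u,v)=\min(\bar u,\bar v),\qquad g_n=\max(g,1/n).$$
Convergence on the whole square uses the following boundary condition.

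**(D$_\kappa$)** Condition (D) holds, and for some $\sigma\in(\kappa,\kappa^*)$ we have $\sup_\lambda\bar u^{\sigma}|D_1(\lambda,u,v)|=o(g(u,v)^\kappa)$ as $g(u,v)\to0$.

To describe the limit, associate centred, jointly Gaussian variables $\nu(u)$ and $Z_k(u,v)$ with the sequences $(\xi_t(u))_t$ and $(\xi_{t+k}(u)\xi_t(v))_t$. The variables associated with $(W_t)$ and $(W_t')$ have covariance $\sum_t\operatorname{Cov}(W_0,W'_t)$. Put
$$\mathbb H(\lambda,u,v)=\lim_{m\to\infty}\sum_{0<|k|\le m}w_k(\lambda)Z_k(u,v),\qquad \mathbb G=\mathbb H-D_1\,\nu(u)-D_2\,\nu(v).$$
We show that this limit exists in mean for the supremum norm and has continuous paths. Weak convergence, written $\rightsquigarrow$, is meant as in [9].

**Theorem 1.** Assume any one of (A$_a$), (B$_a$), (C), and let $0\le\kappa<\kappa^*$.

1. Under (D), $\mathbb G_n\rightsquigarrow\mathbb G$ in $\ell^\infty(\Theta_\eta)$ for every $\eta\in(0,1/2)$.
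2. Under (D$_\kappa$), $\mathbb G_n/g_n^\kappa\rightsquigarrow\mathbb G/g^\kappa$ in $\ell^\infty(\Theta)$.
3. Suppose that there are almost surely no ties and that $C_k=C_{-k}$ for all $k$ (pairwise time-reversibility). Then, with no smoothness assumption, $\Im\mathbb G_n/g_n^\kappa\rightsquigarrow\Im\mathbb H/g^\kappa$ in $\ell^\infty(\Theta)$.

The limits in parts 2 and 3 are defined as zero where $g=0$, and they have continuous paths.

Part 1 under (C) is the theorem of [1]. The new assertions are the polynomial rates in part 1, all of parts 2 and 3, and the optimality result below. Parts 2 and 3 are new even under (C).

The smoothness conditions can be checked lag by lag.

**Proposition 2.** Suppose that $\sup_{u,v}|\gamma_k|=O(|k|^{-c})$ for some $c>0$, and that $\partial_uC_k$ exists and is continuous on $(0,1)^2$ for all $k\neq0$. Assume one of the following.

- **(M)** Each function $u\mapsto\partial_uC_k(u,v)$ is monotone.
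- **(L)** Each such function is locally Lipschitz, with $|\partial_u^2C_k|\le K/\bar u$ almost everywhere and $K$ independent of $k$ and $v$.

Then (D) holds, and $\bar u^\sigma|D_1|\le Cg^\sigma\log(1/g)$ for all $\sigma\in[0,1/2]$. In particular, in the setting of Theorem 1, (D$_\kappa$) holds for every $\kappa<\kappa^*$.

Nondegenerate Gaussian copulas satisfy (M). Condition (L) is a version, uniform in the lag, of a second-derivative bound used in [7].

Let $\beta(r)$ be the absolute regularity coefficient. It dominates both $\alpha(r)$ and $b(r)$.

**Theorem 3 (optimality).** For every $a\ge1$ there is a stationary process with uniform marginal and $\beta(r)=O(r^{-a})$ that satisfies the hypotheses of Proposition 2 and has the following property.

1. If $a>1$, then $\sup_\Theta|\mathbb G_n|/g_n^{(a-1)/(2a)}\to\infty$ in probability.
2. If $a=1$, then $\sup_\lambda|\mathbb G_n(\lambda,u,u)|\to\infty$ in probability for some fixed $u\in(0,1)$.

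This settles the polynomial scale. It does not decide finer questions, such as whether $\sum_r\alpha(r)<\infty$ suffices.

**Remark on the covariance.** The covariance printed in the arXiv version of [1] retains a lag-zero contribution that the ranks remove, so it differs from that of $\mathbb G$. For independent data it assigns variance $u(1-u)(1-2u)^2/4$ to the point $(\pi,u,u)$. However, for odd $n$, Parseval's identity gives $\hat{\mathfrak F}_n(\pi,u,u)=\lfloor nu\rfloor(n-\lfloor nu\rfloor)/(2n^2)$, which is not random. The subsampling procedures of [1] do not use the explicit formula.

**Method.** The sequence $\xi_t(u)\xi_{t-k}(v)$ is weakly dependent uniformly in the lag $k$. One maximal inequality then gives both a modulus of continuity that is uniform in $k$ and a power saving in sums over $k$. Summation by parts turns that saving into control of all large lags.

Below, $\|\cdot\|$ is the supremum norm, and $C$ denotes constants that do not depend on sample sizes, lags or grids.

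## 3. A maximal inequality

The proof combines a dyadic martingale decomposition, in the spirit of Peligrad and Utev [10], with a self-normalised exponential bound of the type in Delyon [11].

**Lemma 4.** Let $Y_1,\dots,Y_n$ be adapted $\mathbb C^N$-valued variables with $|Y_t|_\infty\le1$. Suppose that, for some $a>1$,
$$E|E_{t-r}Y_t-EY_t|_\infty\le Br^{-a}\qquad\text{for all }t\text{ and all }r\ge1 .$$
Put $\mu=E\max_i n^{-1}\sum_t|Y_{t,i}|$ and $\varepsilon_n=n^{-a/(a+1)}$. Then
$$E\Big|n^{-1/2}\sum_{t=1}^n(Y_t-EY_t)\Big|_\infty\le C(a,B)\log(2N)\,(\mu+\varepsilon_n)^{(a-1)/(2a)}.$$

*Proof.* We may assume that the $Y_t$ are real. Put $\ell=\log(2N)$.

First let $(V_l)$ be a finite sequence of bounded $\mathbb R^N$-valued variables adapted to a filtration $(\mathcal G_l)$. Write $E_l'=E(\cdot\mid\mathcal G_{l-1})$ and
$$M_i=\sum_l(V_{l,i}-E_l'V_{l,i}),\qquad Q_i=\sum_l(V_{l,i}^2+E'_lV_{l,i}^2).$$
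For every real $x$ we have $e^{x-x^2}\le1+x+x^2$. Indeed, the left side is at most $1+x$ for $x\ge-1/2$, and at most $3/4$ otherwise. Successive conditioning gives $Ee^{\pm\theta M_i-\theta^2Q_i}\le1$ for $\theta>0$. By Jensen's inequality, $E\max_i(\theta|M_i|-\theta^2Q_i)\le\ell$. Optimising over $\theta$ gives
$$E\max_i|M_i|\le2\big(\ell\,E\max_iQ_i\big)^{1/2}.\tag{1}$$

Suppose also that $|V_l|_\infty\le R$, and put $y_{l,i}=V_{l,i}^2/R^2$. Since $e^{-y}\le1-y/2$ on $[0,1]$, we have $E\exp\sum_l(\frac12E'_ly_{l,i}-y_{l,i})\le1$. Jensen's inequality now yields
$$E\max_iQ_i\le3E\max_i\sum_lV_{l,i}^2+2R^2\ell.\tag{2}$$

Define $\pi_j(t)=2^j(\lceil t/2^j\rceil-2)$. Then $2^j<t-\pi_j(t)\le2^{j+1}$, so $\pi_{j+1}(t)\le\pi_j(t)$. Put $S=\sum_tY_t$ and $S_j=\sum_tE_{\pi_j(t)}Y_t$. As $j\to\infty$, $S_j\to ES$ in $L^1$. Hence, for any $R=2^{j_0}\ge1$,
$$S-ES=(S-S_{j_0})+\sum_{j\ge j_0}(S_j-S_{j+1}).$$

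Let $V_l$ be the sum of the $Y_t$ with $\lceil t/R\rceil=l$. Then $S-S_{j_0}=\sum_l(V_l-E_{(l-2)R}V_l)$ and $\sum_lV_{l,i}^2\le R\sum_t|Y_{t,i}|$. Applying (1) and (2) separately to even and odd $l$ gives
$$E|S-S_{j_0}|_\infty\le C\ell\big(\sqrt{nR\mu}+R\big).$$

Let $W_l$ be the sum of $E_{\pi_j(t)}Y_t-EY_t$ over the $t$ with $\lceil t/2^{j+1}\rceil=l$. Then $S_j-S_{j+1}=\sum_l(W_l-E_{(l-2)2^{j+1}}W_l)$. By Cauchy–Schwarz,
$$\sum_lE|W_l|_\infty^2\le2^{j+1}\cdot n\cdot2B2^{-ja}.$$
Applying (1) to even and odd $l$ gives $E|S_j-S_{j+1}|_\infty\le C(\ell n2^{j(1-a)})^{1/2}$. Summing over $j$, we obtain
$$n^{-1/2}E|S-ES|_\infty\le C\ell\big(\sqrt{R\mu}+Rn^{-1/2}+R^{(1-a)/2}\big).$$
Put $y=\mu+\varepsilon_n\le2$ and choose $R\in[y^{-1/a},2y^{-1/a}]$. Since $n^{-1/2}\le y^{(a+1)/(2a)}$, each term in the bracket is at most $2y^{(a-1)/(2a)}$. ∎

## 4. Bounds on finite grids

### 4.1 Reduction of strong mixing to (B)

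We use a random-sign argument as in Rio [4]. Fix $t\ge s\ge r$, and let $\Delta$ be the conditional law of $(U_s,U_t)$ given $\mathcal F_0$ minus its unconditional law.

Ibragimov's inequality bounds the covariance of two variables of modulus at most one, separated by a time gap $r$, by $4\alpha(r)$. So for disjoint sets $A_i$ and fixed signs $e_i$, we have $E|\sum_ie_i\Delta(A_i)|\le4\alpha(r)$. Averaging over the signs gives $E\max_i|\Delta(A_i)|\le4\alpha(r)$.

A quadrant $(0,u]\times(0,v]$ with corner in $2^{-J}\mathbb Z^2$ is a disjoint union of dyadic rectangles, with at most one for each of the $(J+1)^2$ pairs of side lengths. By monotonicity and uniformity of the margins,
$$b(r)\le4(J+1)^2\alpha(r)+2^{1-J}.$$
Taking $J=\lceil a\log_2r\rceil$ shows that (A$_a$) implies (B$_{a'}$) for all $a'\in(1,a)$. The inequalities involving $\kappa^*$ in Theorem 1 are strict, so it suffices to treat (B$_a$) and (C). We assume one of these throughout the rest of Sections 4–6.

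### 4.2 The grid lemma

For $k\ge1$ define
$$\nu_n(u)=n^{-1/2}\sum_{t=1}^n\xi_t(u),\qquad S_{n,k}(u,v)=n^{-1/2}\sum_{t=1}^n\big(\xi_{t+k}(u)\xi_t(v)-\gamma_k(u,v)\big).$$
For $1\le k,K<n$ define
$$Z_{n,k}=\sqrt{1-k/n}\;S_{n-k,k},\qquad Z_{n,-k}(u,v)=Z_{n,k}(v,u),$$
$$T_{n,K}(\omega,u,v)=\sum_{k=1}^Ke^{-ik\omega}Z_{n,k}(u,v),\qquad(\omega,u,v)\in\Theta.$$
For an interval $I$, write $\xi_t(I)=1\{U_t\in I\}-|I|$. Fix any $\sigma\in(0,\kappa^*)$ and put
$$h_n=n^{-1/(2-2\sigma)},\qquad\text{so that}\quad \sqrt n\,h_n=h_n^\sigma\quad\text{and}\quad n^{-1}\le h_n\le n^{-1/2}.$$

**Lemma 5.**

(a) Let $h=2^{-j}\ge h_n/2$ with $j\ge0$. The largest absolute increment of $S_{n,k}$ between neighbouring points of the grid of mesh $h$ has expectation at most $Ch^\sigma$, uniformly in $k$. The same holds for $\nu_n$.

(b) Let $\Gamma_K=\Theta\cap K^{-2}\mathbb Z^3$. For some $\delta_0>0$, $E\max_{\Gamma_K}|T_{n,K}|\le CK^{1-\delta_0}$.

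(c) The joint finite-dimensional distributions of $\nu_n$ and the $Z_{n,k}$ converge to those of $\nu$ and the $Z_k$.

*Proof under (B$_a$).* The key bound is
$$E\sup_{u,v}\big|E_{t-r}[\xi_t(u)\xi_{t-k}(v)]-\gamma_k(u,v)\big|\le3b(\lceil r/2\rceil)\qquad(k,r\ge1).\tag{3}$$
Put $m=\lceil r/2\rceil$. If $k\le r/2$, both times lie at least $m$ steps after $t-r$, and expanding the product gives (3).

If $k>r/2$, then $\xi_{t-k}(v)$ is $\mathcal F_{t-m}$-measurable. Hence
$$|E_{t-m}[\xi_t(u)\xi_{t-k}(v)]|\le\sup_u|E_{t-m}\xi_t(u)|,$$
and the right side has mean at most $b(m)$. By the tower property this bounds each of the two terms in (3). The same argument with $m=k$ shows that $\|\gamma_k\|\le b(k)$.

(a) Let $I$ range over the dyadic intervals of length $h$, and put $\mu=E\max_In^{-1}\sum_t1\{U_t\in I\}$. Lemma 4, applied to these indicators, gives
$$\mu\le h+C(j+1)n^{-1/2}(\mu+\varepsilon_n)^{\kappa^*}.$$
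Here $n^{-1/2}=\varepsilon_n^{1-\kappa^*}$ and $\varepsilon_n\le h_n\le2h$. Thus $x=(\mu+\varepsilon_n)/h\ge1$ satisfies $x\le3+C(j+1)x^{1/2}$. It follows that $\mu+\varepsilon_n\le C(j+1)^2h$.

The increments in (a) are centred, normalised sums of $\xi_{t+k}(I)\xi_t(v)$, of $\xi_{t+k}(u)\xi_t(I)$, or of $\xi_t(I)$. Each summand is bounded in modulus by one, and also by $h$ plus the relevant indicator of $I$. By (3), Lemma 4 applies after a time shift, with $N\le C4^j$. It gives the bound $C(j+1)^2h^{\kappa^*}\le Ch^\sigma$.

(b) We have $T_{n,K}/K=n^{-1/2}\sum_{t=1}^n(Y_t-EY_t)$, where
$$Y_t=\xi_t(u)P_t,\qquad P_t=\frac1K\sum_{k=1}^{K\wedge(t-1)}e^{-ik\omega}\xi_{t-k}(v).$$
Index these variables by $\Gamma_K$, which has at most $CK^6$ points. Lemma 4, applied to at most $K$ consecutive variables $e^{is\omega}\xi_s(v)$, gives $E\max_{\Gamma_K}|P_t|\le CK^{-1/2}\log(2K)$.

Each $Y_t$ is a linear combination of products as in (3), with coefficients of total modulus at most one. So Lemma 4 also applies to $(Y_t)$, with $\mu\le CK^{-1/2}\log(2K)$ and $\varepsilon_n\le K^{-1/2}$. This proves (b) with $\delta_0=\kappa^*/3$.

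(c) Let $W_t$ be a fixed finite linear combination of variables $\xi_t(u)$ and $\xi_t(u)\xi_{t-k}(v)-\gamma_k(u,v)$ with $k\ge1$. This sequence is bounded, centred, adapted, stationary and ergodic. By (3), $\sum_{r\ge1}E|E_0W_r|<\infty$. Under these conditions, the theorem of Dedecker and Rio [12] gives $n^{-1/2}\sum_{t\le n}W_t\rightsquigarrow N(0,\sum_tEW_0W_t)$. The Cramér–Wold device proves (c).

*Proof under (C).* We use the product theorem for cumulants [13, Theorem 2.3.2]: a joint cumulant of products is the sum, over indecomposable partitions of the factors, of the products of the cumulants of the parts. Similar calculations appear in [1].

Let $(m_{st})$ be a real matrix with at most $n$ nonzero rows. Suppose that its absolute row and column sums are at most one and that $|m_{st}|\le\tau\le1$. Let $I,I'$ be intervals, one of length at most $h\le 1$, and put $Q=\sum m_{st}\xi_s(I)\xi_t(I')$. We claim that, for $q\ge2$ and $\theta\in(0,1)$,
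$$|\operatorname{cum}_q(Q)|\le C_{q,\theta}\,n\tau h^\theta.\tag{4}$$

Fix an indecomposable partition of the $2q$ factors. Singletons have zero cumulant, so we may assume that there are none. There are then at most $q$ parts. By (C), the cumulant of each part decays exponentially in its time diameter. A part containing the shorter interval also has cumulant $O(h)$, by the moment formula for cumulants. The product of the cumulants is therefore at most $Ch^\theta\rho^{d}$, where $\rho<1$ and $d$ is the sum of the diameters.

Now fix the time differences within each part, which leaves one free time per part. Regard the parts as vertices and the $q$ matrix entries as edges. This multigraph is connected, and a spanning tree omits at least one edge. Root the tree at a part containing a row index, so that the root time has at most $n$ possible values. Bound the omitted edges by $\tau$, and sum over the remaining times starting from the leaves. The result is at most $n\tau$. Summing $\rho^d$ over the internal differences proves (4).

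The bound (4) with $\tau=1$ also holds for $Q=\sum_{t\le n}\xi_t(I)$, by direct summation. Expressing moments through cumulants, we get for every even $p$
$$\big(E|n^{-1/2}(Q-EQ)|^p\big)^{1/p}\le C(\tau h^\theta)^{1/2}\qquad\text{whenever }n\tau h^\theta\ge1/2.$$
The expected maximum of $N$ such variables is at most $N^{1/p}$ times this bound.

For (a), take $\tau=1$ and $N\le Ch^{-2}$, and choose $\theta,p$ with $\theta/2-2/p\ge\sigma$. For (b), apply the bound to the real and imaginary parts of $T_{n,K}/K$, with $\tau=1/K$, $h=1$ and $p=24$. This gives $\delta_0=1/4$.

For (c), take $W_t$ as before. In an indecomposable partition arising from $\operatorname{cum}(W_{t_1},\dots,W_{t_q})$, the diameters sum to at least $\max|t_i-t_j|-C$. These cumulants therefore decay exponentially. So the variance of $n^{-1/2}\sum_tW_t$ converges to $\sum_tEW_0W_t$, and its $q$th cumulant is $O(n^{1-q/2})$. The method of moments proves (c). ∎

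## 5. Summing over all lags

Put $\lambda_n=(2\pi/n)\lfloor n\lambda/2\pi\rfloor$ and
$$w_{n,k}(\lambda)=\frac1n\sum_{1\le j\le n\lambda/2\pi}e^{-2\pi ijk/n}.$$
For $0<k<n$,
$$w_{n,k}(\lambda)=c_{n,k}(1-e^{-ik\lambda_n}),\qquad c_{n,k}=\frac1{n(e^{2\pi ik/n}-1)},\qquad w_{n,-k}=\overline{w_{n,k}}.$$
With $k^\circ=\min(k,n-k)$, we have
$$|c_{n,k}|\le\frac1{4k^\circ},\qquad|c_{n,k+1}-c_{n,k}|\le2\pi|c_{n,k}c_{n,k+1}|\le\frac C{(k^\circ)^2},\tag{5}$$
where the second bound is for $k\le n-2$. Define
$$\mathbb H_n(\lambda,u,v)=\sum_{0<|k|<n}w_{n,k}(\lambda)Z_{n,k}(u,v).$$
Let $\operatorname{osc}(f,h)$ be the supremum of the absolute change in $f$ when each quantile argument changes by at most $h$. The frequency, if present, is arbitrary but held fixed.

**Lemma 6.** There is $\delta\in(0,1)$ such that
$$E\operatorname{osc}(Z_{n,k},h)+E\operatorname{osc}(\nu_n,h)\le C(h\vee h_n)^\sigma,\qquad E\|Z_{n,k}\|\le C\sqrt{1-|k|/n},\tag{6}$$
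$$E\|T_{n,K}\|\le CK^{1-\delta},\tag{7}$$
$$E\Big\|\sum_{m<|k|<n}w_{n,k}Z_{n,k}\Big\|\le Cm^{-\delta/4}\qquad(m\ge1).\tag{8}$$

*Proof of (6).* Choose $J$ with $h_n/2<2^{-J}\le h_n$, and round $(u,v)$ down to the grid of mesh $2^{-J}$. This changes $\xi_{t+k}(u)\xi_t(v)$ by at most
$$1\{U_{t+k}\in I\}+1\{U_t\in I'\}+2^{1-J},$$
where $I,I'$ are the grid intervals beginning at the rounded values. By Lemma 5(a) for $\nu_n$, the largest resulting change in $S_{n,k}$ has mean at most $C(h_n^\sigma+\sqrt nh_n)\le Ch_n^\sigma$.

Roundings at levels $i$ and $i+1$ are joined by at most two edges of level $i+1$. The level-$j$ roundings of two points at distance at most $2^{-j}$ are joined by at most two edges of level $j$. Summing Lemma 5(a) over the levels gives $E\operatorname{osc}(S_{n,k},h)\le C(h\vee h_n)^\sigma$. The same argument applies to $\nu_n$.

Since $\sqrt n\,h_n^\sigma=nh_n$ increases with $n$, the bound passes to $Z_{n,k}$. Finally, $S_{n,k}$ vanishes on the boundary of the square, so $E\|S_{n,k}\|\le C$. This gives the second bound in (6).

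*Proof of (7).* Round the argument down to $\Gamma_K$. By (6) and $h_n\le K^{-1/2}$, rounding $(u,v)$ costs at most $CK^{1-\sigma/2}$ in mean. Rounding $\omega$ costs at most $C\sum_{k\le K}kK^{-2}\le C$. Lemma 5(b) gives (7) with $\delta=\min(\delta_0,\sigma/2)$.

*Proof of (8).* By symmetry we consider only positive lags. Put $L=\lceil n^{1-\delta/2}\rceil$. We may assume that $m<n$ and that $n$ is large enough for $L\le n/2$. By (5) and (6), the lags $k>n-L$ contribute at most
$$C\sum_{1\le l<L}l^{-1}\sqrt{l/n}\le Cn^{-\delta/4}.$$
The remaining lags give a difference of two sums $\sum_{m<k\le n-L}c_{n,k}e^{-ik\omega}Z_{n,k}$, with $\omega=0$ and $\omega=\lambda_n$. By summation by parts, (5) and (7), their expected suprema are at most
$$C\Big(m^{-\delta}+\frac{n^{1-\delta}}L+\sum_{m<k<n-L}\big(k^{-2}+(n-k)^{-2}\big)k^{1-\delta}\Big)\le C(m^{-\delta}+n^{-\delta/2}).$$
Since $m<n$, this proves (8). ∎

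**Lemma 7.** We have $(\nu_n,\mathbb H_n)\rightsquigarrow(\nu,\mathbb H)$ in $\ell^\infty([0,1])\times\ell^\infty(\Theta)$, and the limit has continuous paths. Moreover, there are variables $\Lambda_n\ge1$ with $\Lambda_n=O_P(1)$ such that
$$\operatorname{osc}(\mathbb H_n,h)+\operatorname{osc}(\nu_n,h)\le\Lambda_n(h\vee h_n)^\sigma\qquad\text{for all }h>0.\tag{9}$$

*Proof.* Lemma 5(c) and (6) give finite-dimensional convergence and asymptotic equicontinuity. Hence $\nu_n$ and any fixed finite collection of the $Z_{n,k}$ converge jointly to continuous limits [9, Section 1.5]. Also, $w_{n,k}\to w_k$ uniformly for fixed $k$.

By (8) and the portmanteau theorem, the partial sums defining $\mathbb H$ are Cauchy in mean for the supremum norm. Thus $\mathbb H$ exists and is continuous. Since (8) is uniform in $n$, convergence of the truncated sums implies the first assertion.

For (9), fix $\sigma'\in(\sigma,\kappa^*)$ and apply (6) with $\sigma'$, whose cutoff is at most $h_n$. By (5), $\sum_{0<|k|\le m,\,|k|<n}\|w_{n,k}\|\le C\log(2m)$. Taking $m=\lceil h^{-4/\delta}\rceil$ in (8) gives
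$$E\operatorname{osc}(\mathbb H_n,h)+E\operatorname{osc}(\nu_n,h)\le Ch^{\sigma'}\log(2/h)\qquad(h_n\le h\le1).$$
Therefore
$$\Lambda_n=1+2\sum_{j\ge0:\,2^{-j}\ge h_n}2^{j\sigma}\big(\operatorname{osc}(\mathbb H_n,2^{-j})+\operatorname{osc}(\nu_n,2^{-j})\big)$$
has bounded mean and satisfies (9). ∎

## 6. Proof of Theorem 1

**Ties.** Condition (D) excludes ties. Indeed, Fourier inversion and integration by parts give, for $k\ne0$,
$$\gamma_k(u,v)=2\Re\Big[(-1)^k\mathfrak G(\pi,u,v)-ik\int_0^\pi e^{ik\lambda}\mathfrak G(\lambda,u,v)\,d\lambda\Big].$$
So $\partial_uC_k$ is continuous on $(0,1)^2$. It follows that the square $(x,x+h]^2$ has $C_k$-mass $o(h)$, locally uniformly in $x\in(0,1)$. Thus $P(U_k=U_0)=0$.

**An expansion.** As in [1], we pass from ranks to empirical quantiles. Let $\hat u=U_{(\lfloor nu\rfloor)}$, with $U_{(0)}=0$. Almost surely, $1\{R_t\le nu\}=1\{U_t\le\hat u\}$, and
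$$|\sqrt n(\hat u-u)+\nu_n(\hat u)|\le n^{-1/2}.\tag{10}$$
Subtracting constants from the indicators does not change their transforms at nonzero Fourier frequencies. Hence
$$\hat{\mathfrak F}_n(\lambda,u,v)=\frac1n\sum_{s,t=1}^nw_{n,s-t}(\lambda)\,\xi_s(\hat u)\xi_t(\hat v).\tag{11}$$
For the diagonal terms we have, uniformly,
$$\frac1n\sum_t\xi_t(\hat u)\xi_t(\hat v)=\gamma_0\Big(\frac{\lfloor nu\rfloor}n,\frac{\lfloor nv\rfloor}n\Big)+\frac{\nu_n(\hat u)\nu_n(\hat v)}n=\gamma_0(u,v)+O_P(n^{-1}).$$

Next, $\|(1-|k|/n)_+w_{n,k}-w_k\|\le C/n$ for all $k$. For $|k|\le n/2$, this follows from (5), from $|\lambda-\lambda_n|\le2\pi/n$, and from the boundedness of $(e^{ix}-1)^{-1}-(ix)^{-1}$ on $[-\pi,\pi]$. For $|k|>n/2$, both terms are $O(1/n)$. Since $\sum_k\|\gamma_k\|<\infty$, we conclude that, uniformly on $\Theta$,
$$\mathbb G_n(\lambda,u,v)=\mathbb H_n(\lambda,\hat u,\hat v)+\sqrt n\big(\mathfrak G(\lambda,\hat u,\hat v)-\mathfrak G(\lambda,u,v)\big)+O_P(n^{-1/2}).\tag{12}$$

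**Part 1.** By (10), $\sup_u|\hat u-u|=O_P(n^{-1/2})$. The derivatives in (D) are uniformly continuous on $\Theta_{\eta/2}$. Thus (9), (10) and (12) give
$$\mathbb G_n=\mathbb H_n-D_1\nu_n(u)-D_2\nu_n(v)+o_P(1)$$
uniformly on $\Theta_\eta$. Lemma 7 completes the proof.

**Part 2.** Choose $\sigma$ as in (D$_\kappa$). We show that, for every $x>0$,
$$\lim_{\eta\downarrow0}\limsup_{n\to\infty}P\Big(\sup_{g\le\eta}|\mathbb G_n|/g_n^\kappa>x\Big)=0.\tag{13}$$
As in [7], we treat the region closest to the boundary separately. Put $\ell_n=h_n\log n$.

*The region $g\le\ell_n$.* In (11) we may replace each $\xi$ by the corresponding indicator, or by that indicator minus one. One of the two sequences can then be taken to have at most $ng+1$ nonzero entries. By (5), $|\hat{\mathfrak F}_n|\le Cg_n\log n$.

Also, $|\gamma_k|\le\min(g,\|\gamma_k\|)$ gives $|\mathfrak F|\le Cg\log(e/g)\le Cg_n\log n$. In this region, therefore,
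$$|\mathbb G_n|/g_n^\kappa\le C\sqrt n\,\ell_n^{1-\kappa}\log n\le Ch_n^{\sigma-\kappa}\log^2n\to0.$$

*The region $\ell_n<g\le\eta$.* Let $\bar u\ge\ell_n$ and put $z=|\hat u-u|$. Since $\nu_n$ vanishes at 0 and 1, (9) and (10) give
$$z\le2\Lambda_nn^{-1/2}(\bar u+z)^\sigma.$$
Because $n^{-1/2}=h_n^{1-\sigma}$, it follows that $z/(\bar u+z)\le2\Lambda_n(\log n)^{\sigma-1}$. So with probability tending to one, simultaneously for all such $u$,
$$|\hat u-u|\le\bar u/2,\qquad\sqrt n\,|\hat u-u|\le3\Lambda_n\bar u^\sigma.\tag{14}$$

On this event, $\bar u$, $\bar v$ and $g$ change by factors in $[1/2,3/2]$ along the segment from $(u,v)$ to $(\hat u,\hat v)$. Since $\mathbb H_n$ vanishes on the boundary of the square, (9) gives $|\mathbb H_n(\lambda,\hat u,\hat v)|\le2\Lambda_ng^\sigma$.

The symmetry $\mathfrak G(\lambda,v,u)=\overline{\mathfrak G(\lambda,u,v)}$ and (D$_\kappa$) imply that
$$\phi(\eta):=\sup_{0<g\le\eta}\frac{\bar u^\sigma|D_1|+\bar v^\sigma|D_2|}{g^\kappa}\to0\qquad(\eta\downarrow0).$$
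Integrating the derivatives along the segment and using (14), we bound the second term of (12) by $C\Lambda_n\phi(2\eta)g^\kappa$. Hence, in this region,
$$|\mathbb G_n|/g_n^\kappa\le C\Lambda_n\big(\eta^{\sigma-\kappa}+\phi(2\eta)\big)+O_P(n^{\kappa-1/2}).$$
This proves (13).

By part 1, (13) and the portmanteau theorem, $\sup_{0<g\le\eta}|\mathbb G|/g^\kappa\to0$ in probability as $\eta\downarrow0$. By monotonicity the convergence is almost sure. So $\mathbb G/g^\kappa$ extends continuously by zero to the boundary.

Part 1 gives convergence of the weighted processes multiplied by $1\{g\ge\eta\}$. By (13) and its analogue for the limit, this truncation can be removed.

**Part 3.** Reversibility gives $\gamma_k=\gamma_{-k}$, so $\Im\mathfrak G\equiv0$. The second term of (12) therefore disappears on taking imaginary parts. That term, and the exclusion of ties, were the only places where smoothness was used. The preceding argument applies with any $\sigma\in(\kappa,\kappa^*)$. ∎

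## 7. Proof of Proposition 2

Fix $(u,v)\in(0,1)^2$ and put $m_k=\min(g(u,v),|k|^{-c})\le\bar u$. For $|u'-u|\le\bar u/2$ we have $|\gamma_k(u',v)|\le Cm_k$.

Under (M), the derivative $\partial_u\gamma_k$ lies between the left and right difference quotients with step $\bar u/2$. It is therefore $O(m_k/\bar u)$. Under (L), Taylor's formula with step $t=\frac12\sqrt{m_k\bar u}$ gives $|\partial_u\gamma_k|\le C(m_k/t+t/\bar u)$. In both cases,
$$|\partial_u\gamma_k(u,v)|\le C\sqrt{m_k/\bar u}.$$

The series $\sum_{k\ne0}w_k\partial_u\gamma_k$ thus converges locally uniformly. Together with the symmetry of $\mathfrak G$, this proves (D). Moreover,
$$|D_1|\le C\bar u^{-1/2}\sum_{k\ge1}k^{-1}\sqrt{m_k}\le C(g/\bar u)^{1/2}\log(1/g)\le C(g/\bar u)^\sigma\log(1/g).\qquad∎$$

## 8. Proof of Theorem 3

### Construction

Put $x_j=2^{-aj}/8$ for $j\ge0$. Let $\psi_j$ be the function on $(0,1]$ that satisfies $\psi_j(x_i)=1\{i=j\}$, is linear between consecutive nodes, and is constant on $[x_0,1]$. Then
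$$\sum_j\psi_j=1,\qquad\sum_j|\psi_j'(u)|\le4/u\quad\text{almost everywhere}.$$
The masses $p_j=\int_0^1\psi_j$ satisfy $p_0\ge7/8$ and $p_j\asymp2^{-aj}$.

We build a sequence of letters in $\{0,1,2,\dots\}$ from independent blocks. A block of type 0 is the single letter $0$. A block of type $j\ge1$ carries a fair sign. With $m=2^j$, it is the word
$$0\,\underbrace{j\cdots j}_{m}\,\underbrace{0\cdots0}_{m}\quad\text{for sign }+1,\qquad 0\,\underbrace{j0\;j0\cdots j0}_{m\text{ pairs}}\quad\text{for sign }-1.$$
Set
$$\varrho_j=2^{-j}p_j\ \ (j\ge1),\qquad\varrho_0=p_0-\sum_{j\ge1}(2^j+1)\varrho_j\ge\frac{11}{16},\qquad\varrho=\sum_{j\ge0}\varrho_j.$$
Choose type $j$ with probability $\varrho_j/\varrho$. The block length $L$ then has mean $1/\varrho<2$.

Let $(\Sigma_t)$ be the stationary version of the concatenated sequence. Blocks of type $j$ occur at rate $\varrho_j$, so $P(\Sigma_t=j)=p_j$. Given the blocks, draw the $X_t=U_t$ independently, using the density $\psi_j/p_j$ at letter $j$. The marginal distribution is uniform. For $k\ne0$,
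$$\partial_uC_k(u,v)=\sum_j\psi_j(u)\,P(U_0\le v\mid\Sigma_k=j).$$
This sum is locally finite and continuous, and it satisfies (L).

### Mixing rate

Let $q_i=P(L>i)$, so that $q_0=1$ and $q_i=O(i^{-a-1})$. Put $q'_i=q_i1\{i\ge1\}$ and $\theta=\sum_iq'_i=1/\varrho-1<1$. Let $z_n$ be the probability that a block starts at time $n$ given that one starts at time 0, with $z_n=0$ for $n<0$.

The renewal identity $\sum_iq_iz_{n-i}=1$, valid for $n\ge0$, shows that the sequence $(z_n-z_{n-1})$ is the convolution inverse of $q$. It therefore equals $\sum_{m\ge0}(-q')^{*m}$, and its total sum is $\varrho$. Consequently,
$$|z_n-\varrho|\le\sum_{m\ge1}m\theta^{m-1}\sum_{i>n/m}q_i=O(n^{-a}).$$

The age of the current block, $n$ steps after a block start, has law $(q_iz_{n-i})_i$. Splitting at $i=n/2$ shows that this law is within $O(n^{-a})$ in total variation of the stationary law $(\varrho q_i)_i$. Given the age, the future is independent of earlier blocks. Finally, in the stationary process, the first block start after time 0 exceeds $n/2$ with probability $O(n^{-a})$.

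Together these facts give $\beta(n)=O(n^{-a})$. In particular, $\|\gamma_k\|=O(|k|^{-a})$. So the series for $\mathfrak F$ converges absolutely and Proposition 2 applies, also when $a=1$.

### Lower bound

Let $A_n(u)=\sum_{t=1}^n1\{R_t\le nu,\ R_{t+1}\le nu\}$, where $R_{n+1}=R_1$. Discrete Fourier inversion and Parseval's identity give
$$\frac{A_n(u)+\lfloor nu\rfloor}n=\frac1{n^2}\sum_{j=0}^{n-1}|d_n^u(2\pi j/n)|^2\Big(1+\cos\frac{2\pi j}n\Big)=\frac{2\lfloor nu\rfloor^2}{n^2}+2\int_0^\pi\hat{\mathfrak F}_n(\lambda,u,u)\sin\lambda\,d\lambda.$$
So there are nonrandom numbers $e_n(u)$ such that
$$n^{-1/2}|A_n(u)-e_n(u)|\le4\sup_\lambda|\mathbb G_n(\lambda,u,u)|.\tag{15}$$

Generate each block by first drawing the values for its letters $j$ and $0$, and then placing them in order as its sign prescribes. The sign then only permutes the values within the block. It leaves the first and last values in place.

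Fix $J$ and put $u_l=(x_{3l-1}+x_{3l-2})/2$ for $1\le l\le J$. Let $N_l$ be the number of blocks of type $3l$ contained in $\{1,\dots,n\}$, and let $B_l$ be the sum of their signs. Let $\mathcal A_n$ be generated by all the randomness except the signs entering $B_1,\dots,B_J$.

The $N_l$ and the order statistics are $\mathcal A_n$-measurable. By the law of large numbers, $N_l/n\to\varrho_{3l}$ in probability. Also, with probability tending to one, $\hat u_l\in(x_{3l-1},x_{3l-2})$ for all $l\le J$.

On this event, an observation with letter $3i$, $i\ge1$, has rank at most $nu_l$ exactly when $i\ge l$. An observation with letter 0 never does. A block of type $3i$ with $i\ge l$ therefore contributes $8^i-1$ or $0$ adjacent pairs to $A_n(u_l)$, according to its sign. Hence
$$n^{-1/2}A_n(u_l)=V_l+\sum_{i=l}^J\zeta_i,\qquad\zeta_i=\frac{(8^i-1)B_i}{2\sqrt n},$$
where $V_l$ is $\mathcal A_n$-measurable.

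Given $\mathcal A_n$, the $\zeta_i$ are independent. By the central limit theorem for fair signs, their conditional distribution functions converge uniformly, in probability, to those of $N(0,s_i^2)$. Here
$$s_i^2=\tfrac14(8^i-1)^2\varrho_{3i}\asymp8^{i(1-a)}\asymp u_i^{(a-1)/a},$$
with constants depending only on $a$. Let $\mathcal N$ be standard normal. Among intervals of a given length, the centred one has the largest probability under its law.

For $a>1$, reveal $\zeta_J,\zeta_{J-1},\dots,\zeta_1$ in turn. For every $x>0$ this gives
$$\limsup_{n\to\infty}P\Big(\max_{l\le J}\frac{|A_n(u_l)-e_n(u_l)|}{\sqrt n\,u_l^{(a-1)/(2a)}}\le x\Big)\le P(|\mathcal N|\le Cx)^J.$$
For $a=1$, we have $\sum_{i\le J}s_i^2\asymp J$, and therefore
$$\limsup_{n\to\infty}P\big(|A_n(u_1)-e_n(u_1)|\le x\sqrt n\big)\le P\big(|\mathcal N|\le Cx/\sqrt J\big).$$
Both bounds tend to zero as $J\to\infty$. Together with (15), they prove the two assertions. ∎
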